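\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{introremark}{Remark}
\newtheorem*{introexample}{Example}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

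\title{Stable Representations of Valued Quivers and Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the polynomials which count stable representations of valued quivers over finite fields. Our main result concerns valuations taking two values: all counting polynomials with coprime dimension vector and stability have non-negative coefficients if and only if one value divides the other. There is no restriction on the number of vertices, on the arrows, or on the ratio of the two values. We realize each polynomial as a Hilbert series, using the face ring of a flow polyhedron and an equivariant system of parameters which extends one from the theory of parking functions.

For acyclic quivers with arbitrary valuation, we show that positivity forces the values to be totally ordered by divisibility.
\end{abstract}
\maketitle

\setcounter{section}{1}

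Let $Q$ be a finite quiver with vertex set $I$, possibly with loops and oriented cycles, and fix a \emph{valuation} $(d_i)_{i\in I}$ by positive integers. As in \cite{rupel-characters}, a valued representation $V$ over $\FF_q$ consists of an $\FF_{q^{d_i}}$-vector space $V_i$ for each vertex and an $\FF_{q^{\gcd(d_i,d_j)}}$-linear map $V_i\to V_j$ for each arrow $i\to j$. Its dimension vector is $[V]=(\dim_{\FF_{q^{d_i}}}V_i)_{i\in I}$. For an arrow $\gamma:i\to j$ set $d_\gamma=\lcm(d_i,d_j)$, and define
\[\nu(\bfe,\bff)=\sum_{\gamma:i\to j}d_\gamma e_if_j.\]
The representations on fixed spaces of dimension vector $\bfe$ form a set with $q^{\nu(\bfe,\bfe)}$ elements, acted on by $G_\bfe=\prod_iGL_{e_i}(\FF_{q^{d_i}})$.

Let $\bfe\ne0$ and let $\theta:\ZZ^I\to\RR$ be additive with $\theta(\bfe)=0$. A representation of dimension vector $\bfe$ is \emph{semistable} if $\theta([U])\le0$ for all subrepresentations $U$. We call $(\bfe,\theta)$ \emph{coprime} if $\theta(\bff)\ne0$ for every $0\le\bff\le\bfe$ other than $0$ and $\bfe$. In that case a semistable $V$ is stable, so its endomorphisms form a field. The degree of this field over $\FF_q$ divides
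\[k(\bfe):=\gcd(d_ie_i:i\in I).\]
Summing over isomorphism classes of semistable representations of dimension vector $\bfe$, we define
\[N_{\bfe,\theta}(q)=\sum_V\frac{1}{|\Aut V|}\qquad\text{and}\qquad P_{\bfe,\theta}(q)=\big(q^{k(\bfe)}-1\big)N_{\bfe,\theta}(q).\]
Both are rational functions of $q$ by Lemma~\ref{le:count}. For a coprime pair, $P_{\bfe,\theta}(q)$ is an integer at every prime power, and for $k(\bfe)=1$ it is the number of isomorphism classes of stable representations.

\begin{maintheorem}
Assume $Q$ is connected and its valuation takes exactly two values $d<d'$. Then $P_{\bfe,\theta}(q)\in\ZZ_{\ge0}[q]$ for every coprime pair $(\bfe,\theta)$ if and only if $d$ divides $d'$.
\end{maintheorem}

\begin{introremark}
The problem behind this work is Laurent positivity for all skew-symmetrizable quantum cluster algebras, and we do not solve it. The Main Theorem also stops short of positivity for quantum theta functions, which would require the multiples $n\bfe$ with $n\ge2$ as well. For valuations with three or more values we prove only the partial results of Section~\ref{sec:specializations}.
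\end{introremark}

\begin{introexample}
For a single arrow $1\to2$ with $(d_1,d_2)=(2,3)$, $\bfe=(1,1)$, and $\theta(\bff)=f_1-f_2$, the stable representations are those with nonzero map. This gives
\[P_{\bfe,\theta}(q)=\frac{(q-1)(q^6-1)}{(q^2-1)(q^3-1)}=1-q+q^2.\]

Now take the quiver $2\leftarrow1\to3$ with $(d_1,d_2,d_3)=(6,1,1)$, $\bfe=(1,2,3)$, and $\theta(\bff)=5f_1-f_2-f_3$. Stability means that both maps are surjective, so
\begin{align*}
P_{\bfe,\theta}(q)&=\frac{q-1}{q^6-1}\qbin62q\qbin63q\\
&=(1-q+q^2)(1+q+q^2+q^3+q^4)(1+q+2q^2+2q^3+2q^4+q^5+q^6).
\end{align*}
The factor $1-q+q^2$ appears again, although the values $1$ and $6$ are comparable. This time it is absorbed by the other factors: the coefficients of the product are $1,1,3,4,6,6,8,6,6,4,3,1,1$. The Main Theorem says that such absorption always takes place.
\end{introexample}

When all $d_i=1$, the coefficients of $P_{\bfe,\theta}$ are Betti numbers of a smooth moduli space \cite{reineke}. For unequal values, a valued quiver is a twisted form of an ordinary one \cite{deng-du}, and point counting produces traces on cohomology in place of dimensions. The first polynomial above, for instance, counts a twisted del Pezzo surface of degree six.

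For Grassmannians of subrepresentations in rigid representations of acyclic valued quivers, Rupel conjectured that the counting polynomials are nevertheless positive \cite[Conjecture~7.6]{rupel-characters}. With two vertices, he obtained a positive formula for them from his expansion of non-commutative cluster variables \cite{rupel-noncommutative}. This is an instance of the positivity problem for the quantum cluster algebras of Berenstein and Zelevinsky \cite{berenstein-zelevinsky}. That problem was solved by Davison \cite{davison} in the skew-symmetric case. Tang \cite{tang-three} treats rank three, relying on an announced result for the mutation-acyclic case.

Moduli of stable representations are more sensitive to the valuation. The $N_{\bfe,\theta}$ are the coefficients of the series attached to walls of stability scattering diagrams (see \cite{bridgeland,davison-mandel} for equal values), and $P_{\bfe,\theta}$ governs the lowest order term in crossing such a wall. Up to normalization, $1-q+q^2$ is the non-positive coefficient found by Lee, Li, Rupel, and Zelevinsky \cite{llrz} in a rank two quantum greedy element. They conjectured that divisibility restores positivity in rank two.

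Tang \cite{tang-greedy} recently proved this conjecture, and his paper is the closest earlier work. For two vertices his positivity statement is stronger than ours, since it covers all multiples of $\bfe$. His method splits the quantum dilogarithm of the short vertex into $d'/d$ factors having the parameter of the long vertex. This needs all values of $\nu$ to be divisible by $d'$, which already fails when two short vertices are joined by a single arrow. To our knowledge the Main Theorem is new for general quivers with three or more vertices.

We prove it through an algebraic construction of $P_{\bfe,\theta}$. Choose disjoint sets $A_i$ with $|A_i|=e_i$, and put $A=\bigsqcup_iA_i$ and $W=\prod_iS_{A_i}$. Let $E$ contain one directed edge $a\to b$ for each arrow $\gamma:i\to j$ and each $(a,b)\in A_i\times A_j$. Such an edge $\varepsilon$ has \emph{degree} $d_\varepsilon:=d_\gamma$. For $J\subset A$, write $\out(J)$ for the set of edges from $J$ to $A\setminus J$, and $\theta(J)$ for the value of $\theta$ on $(|J\cap A_i|)_{i\in I}$. The group $W$ acts on $E$ and on the polynomial ring $\CC[z]=\CC[z_a:a\in A]$, which we grade by $\deg z_a=d_i$ for $a\in A_i$.

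\begin{definition}
\label{def:separating}
A \emph{separating system of degree $m>0$} consists of homogeneous polynomials $\varphi_\varepsilon\in\CC[z]$ of degree $d_\varepsilon$ for $\varepsilon\in E$, and a homogeneous polynomial $h\in\CC[z]$ of degree $m$, such that:
\begin{enumerate}[\upshape(a)]
\item $w\varphi_\varepsilon=\varphi_{w\varepsilon}$ and $wh=h$ for all $w\in W$;
\item if $h(z)=0$ and the edges $\varepsilon$ with $\varphi_\varepsilon(z)=0$ form a connected graph on the vertex set $A$ (ignoring directions), then $z=0$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{th:construction}
Let the valuation be arbitrary and let $(\bfe,\theta)$ be coprime. For any separating system of degree $m$, the graded algebra
\[R=\CC[z]\Big/\Big(h,\ \prod_{\varepsilon\in\out(J)}\varphi_\varepsilon\ :\ \theta(J)>0\Big)\]
is finite-dimensional. If $R^{\sgn}$ denotes its sign-isotypic part under $W$, then
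\[(q^m-1)N_{\bfe,\theta}(q)=q^{\,m+\nu(\bfe,\bfe)-\sum_id_i\binom{e_i+1}{2}}\sum_{j\ge0}\dim\big(R^{\sgn}_j\big)q^{-j}.\]
\end{theorem}

The passage from $\bfe$ to the thin quiver $(A,E)$ is the abelianization of \cite{mps,rsw}. The relation between thin representations and flow polyhedra is classical, see \cite{hausel-sturmfels}. For equal values, the generators of the ideal above are those of the tautological presentation in \cite{franzen-reineke}.

The difficulty is to reach the minimal degree $m=k(\bfe)$. In the second example, the obvious choice is $\varphi_{a\to b}=z_b^6-z_a$. It vanishes for all edges when $z_a=1$, the variables at vertex $2$ are $\pm1$, and those at vertex $3$ are the three cube roots of unity. Every invariant of degree one also vanishes at this point. We remove such points by replacing $T^6$ with a polynomial in $T$ whose coefficients are generic invariants of $z$.

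Section~\ref{sec:face rings} proves Theorem~\ref{th:construction}. Section~\ref{sec:parameters} constructs the deformed polynomial, using a dimension count and a Galois-theoretic argument. These are combined in Section~\ref{sec:proof}. Section~\ref{sec:specializations} records what can be said for arbitrary valuations.

\subsection*{Notation}
\begin{itemize}
\item The standard basis of $\ZZ^I$ is $(\alpha_i)_{i\in I}$, and $\qbin nmq$ is the Gaussian binomial coefficient.
\item For a graded $W$-module $M$ and $w\in W$, set $\tr(w|M)=\sum_j\operatorname{trace}(w|M_j)\,t^j$.
\item We write $\mu_g\subset\CC^*$ for the group of $g$-th roots of unity.
\end{itemize}

\section{Face Rings of Flow Polyhedra}
\label{sec:face rings}

Throughout this section the valuation is arbitrary and $(\bfe,\theta)$ is coprime. We will apply one inclusion-exclusion formula twice, first to valued representations and then to monomials. It is a lattice-theoretic form of Reineke's resolution of the Harder--Narasimhan recursion \cite{reineke}.

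\begin{lemma}
\label{le:lattice}
Let $\theta$ be a real function on a finite lattice with $\theta(U\vee U')+\theta(U\wedge U')=\theta(U)+\theta(U')$ for all $U,U'$.
\begin{enumerate}[\upshape(a)]
\item The sum of $(-1)^{|C|}$ over all chains $C$ in $\{U:\theta(U)>0\}$, the empty chain included, is $1$ if this set is empty and is $0$ otherwise.
\item Among the elements maximizing $\theta$ there is a unique largest one.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ maximize $\theta$. For any $U$ we have $\theta(U\wedge T)=\theta(U)+\theta(T)-\theta(U\vee T)\ge\theta(U)$. Hence, if the poset in (a) is nonempty, $U\mapsto U\wedge T$ is an order-preserving map from it to itself with $U\ge U\wedge T\le T$. The poset is therefore contractible \cite[\S1.5]{quillen}, which gives (a). If $U$ also maximizes $\theta$, then so does $U\wedge T$, and hence so does $U\vee T$. This gives (b).
\end{proof}

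Call a sequence $(\bfe^1,\ldots,\bfe^s)$ of nonzero dimension vectors \emph{destabilizing} if it has sum $\bfe$ and $\theta(\bfe^1+\cdots+\bfe^l)>0$ for all $1\le l<s$. The sequence $(\bfe)$ is included. Summing over destabilizing sequences, define
\begin{equation}
\label{eq:B}
B(t)=\sum(-1)^{s-1}\,t^{\sum_{l<l'}\nu(\bfe^l,\bfe^{l'})}\prod_{l=1}^s\prod_{i\in I}\frac{t^{d_i\binom{e^l_i}{2}}}{\prod_{j=1}^{e^l_i}(1-t^{d_ij})}.
\end{equation}

\begin{lemma}
\label{le:count}
We have $N_{\bfe,\theta}(q)=q^{\nu(\bfe,\bfe)-\sum_id_i\binom{e_i+1}{2}}B(q^{-1})$.
\end{lemma}
\begin{proof}
The number $|G_\bfe|N_{\bfe,\theta}(q)$ counts semistable representations on fixed spaces. Apply Lemma~\ref{le:lattice}(a) to the lattice of subrepresentations of each representation. This expresses the count as a signed count of representations equipped with a flag of subrepresentations, where the dimension vectors of the successive quotients form a destabilizing sequence.

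The flags of subspaces of type $(\bfe^1,\ldots,\bfe^s)$ form one $G_\bfe$-orbit, whose stabilizer has order
\[\prod_{i\in I}q^{d_i\sum_{l\le l'}e^l_ie^{l'}_i}\prod_{l=1}^s\prod_{j=1}^{e^l_i}(1-q^{-d_ij}).\]
Each such flag is preserved by exactly $q^{\nu(\bfe,\bfe)-\sum_{l<l'}\nu(\bfe^l,\bfe^{l'})}$ representations. The claim follows from the identity $\sum_{l\le l'}e^l_ie^{l'}_i=\binom{e_i+1}{2}+\sum_l\binom{e^l_i}{2}$.
\end{proof}

Let $\CC[x]=\CC[x_\varepsilon:\varepsilon\in E]$ with $\deg x_\varepsilon=d_\varepsilon$. Let $\Delta$ be the simplicial complex of all $\sigma\subset E$ which contain no set $\out(J)$ with $\theta(J)>0$. Its face ring is the graded $W$-algebra
\[\CC[\Delta]=\CC[x]\Big/\Big(\prod_{\varepsilon\in\out(J)}x_\varepsilon\ :\ \theta(J)>0\Big).\]
This ring is zero if $\Delta$ has no faces at all.

\begin{lemma}
\label{le:CM}
Assume $\CC[\Delta]\ne0$. Then the complement of each facet of $\Delta$ is a spanning tree of $(A,E)$, and $\CC[\Delta]$ is Cohen--Macaulay of Krull dimension $|E|-|A|+1$.
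\end{lemma}
\begin{proof}
Let $\Pi\subset\RR_{\ge0}^E$ be the polyhedron of flows whose net outflow at each $a\in A$ equals $\theta(\{a\})$. By Gale's theorem \cite{gale}, some point of $\Pi$ vanishes on $\sigma$ if and only if $\theta(J)\le0$ whenever $\out(J)\subset\sigma$. This is the condition $\sigma\in\Delta$.

The support of a point of $\Pi$ is a connected graph on $A$. Indeed, the vertex set $J$ of a component satisfies $\theta(J)=0$, so $J=A$ by coprimality. The support of a vertex of $\Pi$ contains no cycle, so it is a spanning tree. Thus the outflow equations define an affine space of dimension $|E|-|A|+1$, and exactly this many coordinates vanish at each vertex of $\Pi$. It follows that $\Pi$ is a simple polyhedron of that dimension. Every nonempty face of $\Pi$ contains a vertex, so the facets of $\Delta$ are the zero sets $\sigma_\xi$ of the vertices $\xi$.

Order the vertices by increasing value of a generic linear function with positive coefficients. The edges of $\Pi$ at $\xi$ are indexed by $\sigma_\xi$: along the edge indexed by $\varepsilon$, the coordinate $\varepsilon$ becomes positive. A set $\sigma\subset\sigma_\xi$ lies in no earlier facet exactly when $\xi$ minimizes the function on the face of $\Pi$ defined by $\sigma$. This happens exactly when $\sigma$ contains the indices of all descending edges at $\xi$. Hence the order is a shelling of the pure complex $\Delta$, and $\CC[\Delta]$ is Cohen--Macaulay \cite[\S5.1]{bruns-herzog}.
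\end{proof}

A chain $C=(J_1\subsetneq\cdots\subsetneq J_{s-1})$ of subsets of $A$ with all $\theta(J_l)>0$ determines a destabilizing sequence. Namely, put $J_0=\emptyset$ and $J_s=A$, and let $e^l_i=|(J_l\setminus J_{l-1})\cap A_i|$. The edges in $\bigcup_l\out(J_l)$ have total degree $\nu(C):=\sum_{l<l'}\nu(\bfe^l,\bfe^{l'})$.

\begin{lemma}
\label{le:trace}
For $w\in W$, we have
\[\tr(w|\CC[\Delta])=\tr(w|\CC[x])\sum_{C}(-1)^{|C|}t^{\nu(C)},\]
where $C$ ranges over the chains of $w$-stable subsets of $A$ on which $\theta$ is positive.
\end{lemma}
\begin{proof}
The left side counts $w$-fixed monomials whose support belongs to $\Delta$. Consider any $w$-fixed monomial, with support $\sigma$. The subsets $J$ with $\out(J)\subset\sigma$ form a lattice under union and intersection, and $w$ acts on this lattice preserving $\theta$. By Lemma~\ref{le:lattice}(b), if $\theta$ is positive somewhere on this lattice, then it is positive on a $w$-stable member.

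Apply Lemma~\ref{le:lattice}(a) to the sublattice of $w$-stable members. It shows that the sum of $(-1)^{|C|}$ over the chains $C$ in the statement with $\bigcup_l\out(J_l)\subset\sigma$ equals $1$ if $\sigma\in\Delta$ and $0$ otherwise. For a fixed $C$, the $w$-fixed monomials satisfying this containment are the $w$-fixed multiples of one $w$-fixed monomial of degree $\nu(C)$. Exchanging the order of summation gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:construction}]
The algebra $R$ is the quotient of $\CC[\Delta]\otimes\CC[z]$ by the $|E|+1$ homogeneous elements $x_\varepsilon-\varphi_\varepsilon$ and $h$. Assume first that $\CC[\Delta]\ne0$. By Lemma~\ref{le:CM}, the tensor product is Cohen--Macaulay of dimension $|E|+1$.

Let $(x,z)$ be a point of its spectrum where these elements vanish. The support of $x$ lies in $\Delta$, so $\varphi_\varepsilon(z)=x_\varepsilon=0$ along a spanning tree. Definition~\ref{def:separating}(b) gives $z=0$, and then $x=0$. Therefore $R$ is finite-dimensional and the $|E|+1$ elements form a regular sequence.

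By Definition~\ref{def:separating}(a), their Koszul complex is a $W$-equivariant resolution of $R$. It is built from the graded permutation representation spanned by the $x_\varepsilon$, together with a trivial representation in degree $m$. Using Lemma~\ref{le:trace}, we get
\[\tag{$\dagger$}\tr(w|R)=(1-t^m)\,\frac{\tr(w|\CC[\Delta])\tr(w|\CC[z])}{\tr(w|\CC[x])}=(1-t^m)\tr(w|\CC[z])\sum_C(-1)^{|C|}t^{\nu(C)}.\]
If $\CC[\Delta]=0$, then $R=0$ and ($\dagger$) still holds.

Multiply ($\dagger$) by $\sgn(w)$ and average over $W$. The $W$-orbits of chains correspond to destabilizing sequences, and the stabilizer of a chain is $\prod_{l,i}S_{e^l_i}$. Each orbit thus contributes $(1-t^m)(-1)^{s-1}t^{\nu(C)}$ times the Hilbert series of the polynomials which are alternating under this stabilizer. The alternating polynomials in $n$ variables of degree $d$ have Hilbert series $t^{d\binom n2}/\prod_{j=1}^n(1-t^{dj})$. Comparing with \eqref{eq:B}, we see that $R^{\sgn}$ has Hilbert series $(1-t^m)B(t)$. Lemma~\ref{le:count} completes the proof.
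\end{proof}

\begin{corollary}
\label{cor:criterion}
If there is a separating system whose degree $m$ is a multiple of $k(\bfe)$, then $(q^m-1)N_{\bfe,\theta}(q)\in\ZZ_{\ge0}[q]$.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:construction}, this is a Laurent polynomial with non-negative integer coefficients. It takes integer values at all prime powers. Its terms of negative degree have a sum which is an integer at prime powers and tends to $0$ as $q\to\infty$, so there are no such terms.
\end{proof}

\section{Equivariant Systems of Parameters}
\label{sec:parameters}

This section is independent of quivers. Fix an integer $r\ge1$.

\subsection{Linear Relations Among Roots}
Let $\Sigma\subset\{1,\ldots,r-1\}$ and $g=\gcd(\Sigma\cup\{r\})$. Consider
\[f_\beta(T)=T^r+\sum_{j\in\Sigma}\beta_jT^{r-j}\]
over the rational function field $K=\CC(u,\beta_j:j\in\Sigma)$. The polynomial $f_\beta(T)-u$ is irreducible, so it has $r$ distinct nonzero roots in $\overline K$. Write $\Omega$ for the set of roots and $\Gamma$ for the Galois group. Since $f_\beta$ is a polynomial in $T^g$, the group $\mu_g$ acts freely on $\Omega$ by multiplication, and this action commutes with $\Gamma$.

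\begin{lemma}
\label{le:transitive}
If $g<r$, then $\Gamma$ is transitive on the ordered pairs of roots lying in different $\mu_g$-orbits.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the variety of points $(\beta,\rho,\rho')\in\CC^\Sigma\times(\CC^*)^2$ with $\rho^g\ne\rho'^g$ and
\[\tag{$\dagger$}\rho^r-\rho'^r+\sum_{j\in\Sigma}\beta_j(\rho^{r-j}-\rho'^{r-j})=0.\]
At a point of $\mathcal P$, the coefficients $\rho^{r-j}-\rho'^{r-j}$ cannot all vanish. Otherwise ($\dagger$) would give $\rho^r=\rho'^r$ as well, and hence $\rho^g=\rho'^g$. So $\mathcal P$ is a bundle of affine hyperplanes over a nonempty open subset of $(\CC^*)^2$, and it is irreducible. The pairs in the statement form the geometric generic fiber of the map $(\beta,\rho,\rho')\mapsto(\beta,f_\beta(\rho))$. They therefore form a single $\Gamma$-orbit.
\end{proof}

\begin{lemma}
\label{le:relations}
Let $n:\Omega\to\ZZ$ and set $p_m=\sum_{\rho\in\Omega}n(\rho)\rho^m$. Assume $p_m=0$ for $0<m<g$.
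\begin{enumerate}[\upshape(a)]
\item The function $n$ is constant on each $\mu_g$-orbit.
\item If moreover $g\notin\Sigma$ and $p_g=0$, then $n$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g=r$, then $\Omega$ is a single orbit and both claims follow from Fourier inversion on $\mu_g$.

Assume $g<r$. By Newton's identities, $\sum_{\rho\in\Omega}\rho^m=0$ for $0<m<g$, and also for $m=g$ when $g\notin\Sigma$. Fix an orbit $O$ and a root $\rho_0\in O$, and let $\bar n$ be the mean of $n$ on $\Omega\setminus O$. The stabilizer of $\rho_0$ in $\Gamma$ fixes $O$ pointwise. By Lemma~\ref{le:transitive}, it is transitive on $\Omega\setminus O$. Averaging the relation $p_m=0$ over this stabilizer gives
\[0=\sum_{\rho\in O}n(\rho)\rho^m+\bar n\sum_{\rho\notin O}\rho^m=\rho_0^m\sum_{\zeta\in\mu_g}\big(n(\zeta\rho_0)-\bar n\big)\zeta^m.\]
This holds for $0<m<g$, so $n$ is constant on $O$, proving (a). Under the hypotheses of (b) it also holds for $m=g$, so $n=\bar n$ on $O$. Then the value of $n$ on $O$ equals the mean of $n$ on all of $\Omega$. As $O$ was arbitrary, $n$ is constant.
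\end{proof}

\subsection{Generic Invariant Coefficients}
Let $X=\bigsqcup_iX_i$ be a nonempty finite set, partitioned into nonempty blocks of sizes $e_i$. Give each variable $z_a$, $a\in X$, degree one. Write $\Inv_m$ for the space of homogeneous polynomials of degree $m$ in these variables which are invariant under $\prod_iS_{X_i}$. Let $\kappa$ be the greatest common divisor of $r$ and all the $e_i$.

\begin{theorem}
\label{th:parameters}
There exist $c_j\in\Inv_j$ for $1\le j<r$ and $h\in\Inv_\kappa$ such that, with
\[f(T;z)=T^r+c_1(z)T^{r-1}+\cdots+c_{r-1}(z)T,\]
the equations
\begin{equation}
\label{eq:system}
h(z)=0\qquad\text{and}\qquad f(z_a;z)=f(z_b;z)\quad\text{for all $a,b\in X$}
\end{equation}
have only the solution $z=0$.
\end{theorem}

\begin{remark}
For a single block with $\kappa=1$, this gives a homogeneous system of parameters of degree $r$ which carries the reflection representation of the symmetric group. Such systems underlie the positivity of rational $q$-Catalan numbers; see Haiman \cite{haiman}, and Dunkl \cite{dunkl} for explicit polynomials. We need several blocks and arbitrary $\kappa$, as well as the special shape of the equations \eqref{eq:system}.
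\end{remark}

\begin{proof}
Let $\cT=\Inv_1\oplus\cdots\oplus\Inv_{r-1}\oplus\Inv_\kappa$ be the space of all choices $(c,h)$. Let $Z\subset\cT\times(\CC^X\setminus\{0\})$ be the closed subset defined by \eqref{eq:system}. Suppose the theorem fails, so that $Z\to\cT$ is surjective. Choose an irreducible component $Z_0$ of $Z$ which dominates $\cT$. The equations are homogeneous in $z$, so $Z_0$ is stable under scaling $z$. Hence
\[\tag{$\dagger$}\dim Z_0\ge\dim\cT+1.\]

Let $S$ be the set of $m\ge1$ for which some element of $\Inv_m$ does not vanish identically on $Z_0$. Since $Z_0$ is irreducible, $S$ is closed under addition. Put $\Sigma=S\cap\{1,\ldots,r-1\}$, and adopt the notation $g$, $f_\beta$, $K$, $\Omega$ of the previous subsection. We first show that $\kappa\notin S$, and then derive a contradiction.

Let $Z_0^\circ\subset Z_0$ be the dense open subset on which evaluation at $z$ is a nonzero linear form on $\Inv_m$ for every $m\in S$ with $m\le r$. Define
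\[Y=\{(\beta,z)\in\CC^\Sigma\times\CC^X:f_\beta(z_a)=f_\beta(z_b)\text{ for all $a,b\in X$}\}.\]
Writing $u$ for the common value of the $f_\beta(z_a)$, the map $(\beta,u):Y\to\CC^\Sigma\times\CC$ is finite, because $f_\beta$ is monic. In particular $\dim Y\le|\Sigma|+1$. On $Z_0$ we have $c_j(z)=0$ for $j\notin\Sigma$, so there is a morphism
\[\psi:Z_0^\circ\to Y,\qquad(c,h,z)\mapsto\big((c_j(z))_{j\in\Sigma},z\big).\]

Set $\delta=1$ if $\kappa\in S$ and $\delta=0$ otherwise. On a fiber of $\psi$, the point $z$ is fixed. Each $c_j$ with $j\in\Sigma$ then satisfies a nontrivial affine-linear equation, and so does $h$ when $\delta=1$. Thus the fibers have dimension at most $\dim\cT-|\Sigma|-\delta$. By ($\dagger$), the closure $Y_0$ of the image of $\psi$ has dimension at least $|\Sigma|+1+\delta$. We conclude that $\kappa\notin S$ and that $Y_0$ dominates $\CC^\Sigma\times\CC$.

The function field of $Y_0$ is therefore a finite extension of $K$. Embed it in $\overline K$, so that every $z_a$ becomes an element of $\Omega$. Let $n_i(\rho)$ be the number of $a\in X_i$ with $z_a=\rho$. The power sum $\sum_{a\in X_i}z_a^m$ belongs to $\Inv_m$, and hence
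\[\tag{$\ddagger$}\sum_{\rho\in\Omega}n_i(\rho)\rho^m=0\qquad\text{for all $i$ and all $m\ge1$ with $m\notin S$.}\]

No $m$ with $0<m<g$ lies in $S$, since it would lie in $\Sigma$ and be a multiple of $g$. By Lemma~\ref{le:relations}(a), each $n_i$ is constant on $\mu_g$-orbits. So $g$ divides every $e_i$, and therefore $g$ divides $\kappa$. Since $S$ is closed under addition and $\kappa\notin S$, it follows that $g\notin S$.

Lemma~\ref{le:relations}(b) now shows that each $n_i$ is constant. Hence $r$ divides every $e_i$, and $\kappa=r$. Then ($\ddagger$) with $m=r$ gives $\sum_{\rho\in\Omega}\rho^r=0$. But by Newton's identities this sum is $ru$ plus a polynomial in the $\beta_j$, which is nonzero in $K$. This contradiction proves the theorem.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:proof}

Assume first that $d$ divides $d'$, and let $(\bfe,\theta)$ be coprime. By Corollary~\ref{cor:criterion}, it suffices to construct a separating system of degree $k(\bfe)$.

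Discard the vertices with $e_i=0$. If only one value of the valuation remains, call it $d$ and put $r=1$. Otherwise put $r=d'/d$. Call the vertices of value $d$, together with the elements of their sets $A_i$, \emph{short}, and call all others \emph{long}.

Apply Theorem~\ref{th:parameters} to the blocks $X_i=A_i$ with $i$ short. We obtain $f$ and $h$, whose coefficients and values depend only on the short variables. In the grading of $\CC[z]$, the polynomial $f(z_a;z)$ has degree $dr$ and $h$ has degree $d\kappa$. The integer $d\kappa$ divides $de_i$ for each short vertex, and it divides $dr$. Thus it divides $k(\bfe)$.

Set $\pi_a=f(z_a;z)$ for short $a$ and $\pi_a=z_a$ for long $a$. For an edge $\varepsilon:a\to b$, define
\[\varphi_\varepsilon=\begin{cases}z_a-z_b&\text{if $a$ and $b$ are both short;}\\ \pi_a-\pi_b&\text{otherwise.}\end{cases}\]
Then $\varphi_\varepsilon$ is homogeneous of degree $d_\varepsilon$. The coefficients of $f$ are $W$-invariant, so $w\varphi_\varepsilon=\varphi_{w\varepsilon}$.

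Suppose $h(z)=0$ and the edges with $\varphi_\varepsilon(z)=0$ form a connected graph on $A$. In both cases of the definition, $\varphi_\varepsilon(z)=0$ implies $\pi_a=\pi_b$. So all the $\pi_a$ are equal. By Theorem~\ref{th:parameters}, every short variable vanishes. The common value of the $\pi_a$ is then $0$, so the long variables vanish too. Hence the $\varphi_\varepsilon$ and $h^{k(\bfe)/d\kappa}$ form a separating system of degree $k(\bfe)$, and $P_{\bfe,\theta}(q)\in\ZZ_{\ge0}[q]$.

Now assume that $d$ does not divide $d'$. Since $Q$ is connected, there is an arrow $i\to j$ with $\{d_i,d_j\}=\{d,d'\}$. Take $\bfe=\alpha_i+\alpha_j$ and $\theta(\alpha_i)=1=-\theta(\alpha_j)$, and put $n=\nu(\alpha_i,\alpha_j)$ and $k=\gcd(d,d')$. A representation is semistable exactly when some arrow from $i$ to $j$ acts by a nonzero map. Therefore
\begin{equation}
\label{eq:negative}
P_{\bfe,\theta}(q)=q^{\nu(\bfe,\bfe)-n}\,\frac{(1-q^k)(1-q^n)}{(1-q^d)(1-q^{d'})}.
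\end{equation}
Each of $d$, $d'$, $n$ exceeds $k$, so the expansion of the fraction begins $1-q^k$. This completes the proof. \qed

\section{Specializations}
\label{sec:specializations}

We now allow arbitrary valuations. The undeformed polynomials $\varphi_\varepsilon$ always give a separating system, though in general not one of minimal degree.

\begin{corollary}
\label{cor:general}
For any valuation, any coprime pair $(\bfe,\theta)$, and any vertex $i$ with $e_i>0$, we have $(q^{d_ie_i}-1)N_{\bfe,\theta}(q)\in\ZZ_{\ge0}[q]$. In particular, $P_{\bfe,\theta}(q)\in\ZZ_{\ge0}[q]$ whenever $d_ie_i=k(\bfe)$ for some vertex $i$.
\end{corollary}
\begin{proof}
For an edge $\varepsilon:a\to b$, take $\varphi_\varepsilon=z_a^{d_\varepsilon/\deg z_a}-z_b^{d_\varepsilon/\deg z_b}$, and take $h=\prod_{a\in A_i}z_a$. If $h(z)=0$, then some variable vanishes. This vanishing propagates along every edge with $\varphi_\varepsilon(z)=0$. So we have a separating system of degree $d_ie_i$, and Corollary~\ref{cor:criterion} applies.
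\end{proof}

A framing vertex with value $1$ and dimension $1$ satisfies the last condition. Thus framed moduli have positive counts for every valuation, in agreement with the absence of a divisibility hypothesis in \cite{rupel-noncommutative}. Without a framing, any two incomparable values cause a failure of positivity, even if their vertices are far apart.

\begin{proposition}
\label{prop:necessary}
Let $Q$ be connected and acyclic. If $P_{\bfe,\theta}(q)\in\ZZ_{\ge0}[q]$ for all coprime pairs, then the values $d_i$ are totally ordered by divisibility.
\end{proposition}
\begin{proof}
We first describe the effect of adding a leaf. Let $(\bfe,\theta)$ be coprime, and let $j$ be a vertex outside the support of $\bfe$ which is adjacent to exactly one vertex $i$ of the support. By acyclicity, all arrows between $i$ and $j$ have the same direction. The integer $n=\nu(\bfe,\alpha_j)+\nu(\alpha_j,\bfe)$ is positive and divisible by $d_j$ and by $d_ie_i$, hence also by $k(\bfe)$. We claim that for $1\le m\le n/d_j$ there is a coprime pair $(\bfe+m\alpha_j,\theta')$ with
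\[\tag{$\dagger$}N_{\bfe+m\alpha_j,\theta'}(q)=\qbin{n/d_j}{m}{q^{d_j}}N_{\bfe,\theta}(q).\]

We may assume $\theta(\alpha_j)=0$. Suppose the arrows go from $i$ to $j$. Choose an additive function $\eta$ with $\eta(\alpha_j)=-1$ and $\eta(\bfe)=m$, and let $\theta'=\theta+\lambda\eta$ with $\lambda>0$ small. The new pair is coprime. The maps $V_i\to V_j$ amount to one $\FF_{q^{d_j}}$-linear map from a space of dimension $n/d_j$ to $V_j$. A representation is $\theta'$-semistable exactly when this map is surjective and the restriction to the support of $\bfe$ is $\theta$-semistable. Counting surjections modulo $GL_m(\FF_{q^{d_j}})$ gives ($\dagger$). If the arrows go from $j$ to $i$, replace $\eta$ by $-\eta$ and surjections by injections.

Now suppose two vertices have incomparable values $d$ and $d'$, and join them by a shortest path in the underlying graph. Start at the vertex of value $d$ with its simple representation, for which $N=1/(q^d-1)$ and $k=d$. Add the interior vertices of the path one at a time, always with $m=n/d_j$. By ($\dagger$), and since $k$ divides $n$, this changes neither $N$ nor $k$. Finally add the vertex of value $d'$ with $m=1$. The resulting polynomial is the fraction in \eqref{eq:negative}, with $k=\gcd(d,d')$ and with $n$ a positive multiple of $d$ and $d'$. Its coefficient of $q^k$ is $-1$.
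\end{proof}

The Main Theorem is the converse of Proposition~\ref{prop:necessary} for two values. We do not know whether the converse holds for longer chains.

\begin{remark}
Positivity for valued quivers does not come with unimodality, which was conjectured for rigid Grassmannians in \cite[Conjecture~7.7]{rupel-characters} and raised again in \cite{rupel-noncommutative}. Take one arrow $2\to1$ with $(d_1,d_2)=(1,2)$. The representation with $V_2=\FF_{q^2}^3$, $V_1=\FF_q^6$, and bijective map is projective, hence rigid. The number of its subrepresentations of dimension vector $(4,1)$ is
\[\qbin31{q^2}\qbin42q=1+q+3q^2+2q^3+4q^4+2q^5+3q^6+q^7+q^8,\]
which is not unimodal although no coefficient vanishes.
\end{remark}

\end{document}
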